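# When does stability in the Einstein frame guarantee stability in the Jordan frame? A nonlinear answer without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical point of Brans–Dicke cosmology can attract in the phase plane of the Einstein frame (EF) and repel in that of the Jordan frame (JF). We determine what this implies for the full field equations on a 3-torus, with no symmetry assumption. We allow any positive power-law potential and a self-gravitating, rotating fluid with $P=w\rho$, $0\le w<1$. An accelerating critical point is nonlinearly exponentially stable if and only if it is a sink of the EF phase plane and $(1-3w)\kappa>0$, where $\kappa$ is the number of JF e-folds per EF e-fold. The criterion is the same in both frames. For dust it says that the point must be a sink in *both* phase planes. In particular, every accelerating matter-scaling solution is stable. The perturbed spacetimes are future complete in the EF, and we find exactly when they are complete in the JF. This gives open sets of inhomogeneous data that expand forever in the EF but end in a big rip or a big crunch in the JF.

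## I. Introduction

The observed acceleration of the universe has made scalar–tensor gravity a standard alternative to a cosmological constant. Its simplest example, Brans–Dicke theory, has two conformally related descriptions. Matter is minimally coupled in the JF, while gravity takes the Einstein form in the EF. An accelerating solution is useful only if it is stable, so one needs to know what a stability analysis in either frame establishes.

Salehi [1] compared the flat FLRW phase planes for a power-law potential and found corresponding critical points with opposite stability. Nandi [2] had shown that the eigenvalues differ by the ratio of the e-fold clocks, so homogeneous attractors correspond once the direction of time is respected. Alho, Lima and Mena [3] recently compared the global FLRW flows of quadratic gravity with a fluid. These results concern ordinary differential equations.

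Without symmetry, power-law inflation is known to be stable for a scalar field alone [4,5] and with a Maxwell field [6]. With a cosmological constant, stability is known for dust and for $0<w<1/3$ [7,8], while an instability for $w>1/3$ was identified by Rendall [9]. For decelerated expansion there are theorems for a scalar field [10] and for a polytropic fluid [11]. Ref. [11] also reports an extension of [10], by Bernhardt and Wyatt, to a subdominant fluid. Big rips have been studied in linear perturbation theory [12].

Here we prove a necessary and sufficient condition for nonlinear stability of all the accelerating critical points of [1]. To our knowledge, no earlier theorem without symmetry covers a fluid coupled to the scalar field, the accelerating scaling solutions, or the formation of a big rip with matter.

Several tools are borrowed. The fluid-adapted frame follows Friedrich [13]. The energy identity extends one of Fournodavlos and Smulevici [14] to an accelerated, rotating congruence. The neglect of normalized spatial derivatives is the "silent boundary" picture [15]. We justify it by interpolating between low and high norms, as is done for big bang formation [16].

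## II. Mapping Brans–Dicke theory to a first-order system in the EF

Hats denote JF quantities. The action is

$$S=\frac1{16\pi G_*}\int\sqrt{-\hat g}\,\Big(\Phi\hat R-\frac{\omega_{BD}}{\Phi}\hat g^{ab}\partial_a\Phi\,\partial_b\Phi-2U_0\Phi^m\Big)d^4x+S_{\rm fluid}[\hat g],$$

with $\Phi>0$, $U_0>0$ and $\omega_{BD}>-3/2$. Set

$$\hat g=e^{2\beta\varphi}g,\quad \Phi=e^{-2\beta\varphi},\quad \beta=(2\omega_{BD}+3)^{-1/2},\quad \alpha=2\beta(2-m),\quad \sigma=(1-3w)\beta .$$

The EF potential is $V=\frac12U_0e^{\alpha\varphi}$. Let $u$ be the $g$-unit fluid velocity, and let $\varrho>0$ be $4\pi G_*$ times the EF density. The field equations are

$$\begin{aligned}
R_{ab}&=2\nabla_a\varphi\nabla_b\varphi+[2V+(1-w)\varrho]g_{ab}+2(1+w)\varrho\,u_au_b,\\
\Box\varphi&=\alpha V+\sigma\varrho,\\
\nabla_u\ln\varrho&=\sigma\nabla_u\varphi-(1+w)\nabla_au^a,\\
\nabla_uu_a&=-(\delta_a^b+u_au^b)\nabla_bf,\qquad f=\frac{\sigma\varphi+w\ln\varrho}{1+w}.
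\end{aligned}\tag{1}$$

Our analysis of (1) holds for all real $\alpha,\beta$, including minimal coupling $\beta=0$.

**Local existence.** Smooth data satisfying the constraints have a unique smooth local development, by the standard arguments for fluids [17]. For $w>0$, the system in wave coordinates can be written in symmetric hyperbolic form. For $w=0$, apply $u\cdot\partial$ to the wave equations for $g$ and $\varphi$, and eliminate $u\cdot\partial\varrho$ by the continuity equation. The result is Choquet-Bruhat's Leray system for dust, with $\varphi$ treated as one more metric component. The unknowns $(g,\varphi),u,\varrho$ have weights $3,2,1$, and their equations have weights $1,2,1$. In both cases, conservation of the total stress tensor propagates the gauge condition.

**Frame equations.** Take an orthonormal frame with $e_0=u$ and with $e_1,e_2,e_3$ Fermi–Walker transported along $u$. Capital indices run over $1,2,3$ and are summed when repeated. Define

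$$\nabla_0e_0=a_Ie_I,\quad \nabla_0e_I=a_Ie_0,\quad \nabla_Ie_0=k_{IJ}e_J,\quad \nabla_Ie_J=\gamma_{IJB}e_B+k_{IJ}e_0 ,$$

and put $\tau=k_{II}$, $\chi_J=\gamma_{CJC}$, $\pi=e_0\varphi$, $\psi_I=e_I\varphi$. Here $\gamma_{IJB}=-\gamma_{IBJ}$, and the antisymmetric part of $k$ is the vorticity. The commutators are

$$[e_0,e_I]=a_Ie_0-k_{IJ}e_J,\qquad [e_I,e_J]=(\gamma_{IJB}-\gamma_{JIB})e_B+(k_{IJ}-k_{JI})e_0.\tag{2}$$

The curvature components $R_{abcd}=g(R(e_a,e_b)e_c,e_d)$ are

$$\begin{aligned}
R_{0I0J}&=e_0k_{IJ}-e_Ia_J+k_{IB}k_{BJ}+\dots,\\
R_{0IJB}&=e_0\gamma_{IJB}+k_{IC}\gamma_{CJB}+k_{IJ}a_B-k_{IB}a_J,\\
R_{IJ0B}&=e_Ik_{JB}-e_Jk_{IB}+k_{JC}\gamma_{ICB}-k_{IC}\gamma_{JCB}\\
&\quad-(\gamma_{IJC}-\gamma_{JIC})k_{CB}-(k_{IJ}-k_{JI})a_B,\\
R_{IJBC}&=e_I\gamma_{JBC}-e_J\gamma_{IBC}+k_{JB}k_{IC}-k_{IB}k_{JC}+\dots
\end{aligned}\tag{3}$$

Dots stand for constant-coefficient quadratic forms in $(\gamma,a,\psi)$.

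The fluid equations say that $a_I=-e_If$ and $e_0f=\sigma\pi-w\tau$. Using (1), (2) and $R_{IJ}=R_{0I0J}+R_{CIJC}$, we obtain

$$\begin{aligned}
e_0k_{IJ}&=e_I(a_J+\chi_J)-e_C\gamma_{IJC}-\tau k_{IJ}+[2V+(1-w)\varrho]\delta_{IJ}+\dots,\\
e_0\pi&=e_I\psi_I-\tau\pi-\alpha V-\sigma\varrho+\dots,\\
e_0\psi_I&=e_I\pi+\pi a_I-k_{IJ}\psi_J,\\
e_0a_I&=-e_I(\sigma\pi-w\tau)-(\sigma\pi-w\tau)a_I-k_{IJ}a_J,\\
e_0\varrho&=[\sigma\pi-(1+w)\tau]\varrho .
\end{aligned}\tag{4}$$

The evolution equation for $\gamma$ is the identity $R_{0IJB}=R_{JB0I}$.

**Dimensionless variables.** We measure lengths in the unit $n=(v/V)^{1/2}$, where the constant $v>0$ is fixed below. Define

$$E_a=ne_a,\qquad W=(K,\Gamma,A,\Pi,\Psi,D)=(nk,\,n\gamma,\,na,\,n\pi,\,n\psi,\,n^2\varrho),\qquad T=K_{II}.$$

For any function $y$,

$$n^2e_ay=E_a(ny)+\tfrac\alpha2(E_a\varphi)\,ny.\tag{5}$$

Thus the normalization preserves principal parts, and undifferentiated $\varphi$ drops out of the equations.

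Choose comoving coordinates $(t,x^i)$ with $E_0=\partial_t$ and with $t=0$ on the initial torus. Write $E_I=E_I^0\partial_t+E_I^i\partial_i$. Equation (2) gives

$$\partial_tE_I^\nu=\big(A_I+\tfrac\alpha2\Psi_I\big)\delta^\nu_0-\big(K_{IJ}+\tfrac\alpha2\Pi\,\delta_{IJ}\big)E_J^\nu,\qquad \nu=0,1,2,3.\tag{6}$$

The slices of constant $t$ are spacelike as long as $E_I^0E_I^0<1$.

## III. Stability analysis of Brans–Dicke theory in the EF

### A. Critical points

For flat FLRW solutions, $K_{IJ}=\Theta\delta_{IJ}$ and $\Gamma=A=\Psi=0$. The equations reduce to

$$\begin{aligned}
\partial_t\Theta&=-\tfrac\alpha2\Pi\Theta-3\Theta^2+2v+(1-w)D,\\
\partial_t\Pi&=-\tfrac\alpha2\Pi^2-3\Theta\Pi-\alpha v-\sigma D,\\
\partial_tD&=[(\sigma-\alpha)\Pi-3(1+w)\Theta]D.
\end{aligned}\tag{7}$$

The function $\mathcal C=3\Theta^2-\Pi^2-2D-2v$ obeys $\partial_t\mathcal C=-(6\Theta+\alpha\Pi)\mathcal C$. The Friedmann constraint is $\mathcal C=0$, and this surface is the phase plane.

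At a critical point we choose $v$ so that $\Theta=1$. Then $t$ counts EF e-folds. Write $\Pi=p$ and $D=d$, so that the variables of [1] are $\Omega_1^2=d/3$ and $\Omega_2=p/\sqrt3$. Define

$$\epsilon=-\frac{\alpha p}2=p^2+(1+w)d,\qquad h=1-\epsilon,\qquad \kappa=1+\beta p,\qquad r=(1-3w)\kappa .$$

The EF deceleration parameter is $-h$, and we call the point *accelerating* if $h>0$. The points $P_2,\dots,P_5$ of [1] have no potential energy. They satisfy $p^2+2d=3$, so $\epsilon\ge3/2$ and they never accelerate.

The remaining points are the familiar ones of coupled quintessence [18]. With $\mu=3(1+w)+\alpha(\sigma-\alpha)/2$, they are as follows. The point $P_7$ of [1] is the same spacetime as $P_6$.

| Point | $p$ | $d$ | $r$ |
|---|---|---|---|
| $P_1$ (scalar dominated, $\alpha^2<12$) | $-\alpha/2$ | $0$ | $(1-3w)(1-\alpha\beta/2)$ |
| $P_6$ (scaling, $\mu<0$) | $3(1+w)/(\sigma-\alpha)$ | $-3\mu/(\sigma-\alpha)^2$ | $4-2\epsilon$ |

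The Jacobian of (7) has the eigenvalue $2(\epsilon-3)$ transverse to $\mathcal C=0$. On that surface $\delta\Theta=(p\,\delta\Pi+\delta D)/3$, and the Jacobian in the variables $(\Pi,D)$ is

$$J=\begin{pmatrix}2\epsilon-3-p^2&-p-\sigma\\ d\,[\sigma-\alpha-(1+w)p]&(\sigma-\alpha)p-(1+w)(3+d)\end{pmatrix}.$$

At $P_1$ its eigenvalues are $\epsilon-3$ and $-\mu$. At $P_6$ we have $\sigma p=3(1+w)-2\epsilon$, which gives

$$\operatorname{tr}J=\epsilon-3,\qquad \det J=3(1+w)d\Big[1-w+\frac{3(1+w)-2\epsilon}{p^2}\Big].$$

An accelerating $P_6$ is therefore always a sink, and it has $r>2$. By a sink we mean that both eigenvalues have negative real part.

### B. The nonlinear criterion

A critical point defines a background on $[0,\infty)\times\mathbb T^3$ with constant $\bar W$, with $\bar E_I^0=0$, and with $\bar E_I^i\propto e^{-ht}\delta_I^i$. Put

$$X=(W-\bar W,\;E_I^\nu-\bar E_I^\nu).$$

**Definition.** The point is *stable* if there are $s\in\mathbb N$ and $\delta_0,\lambda,C>0$ with the following property. Every smooth solution of the constraints on $\mathbb T^3$ with $\varrho>0$ and $\delta:=\|X(0)\|_{H^s}\le\delta_0$ has a development for all $t\ge0$, and

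$$\|X(t)\|_{C^1}\le C\delta e^{-\lambda t}.\tag{8}$$

Smallness of $X(0)$ follows from ordinary smallness of the Cauchy data. Choose the initial $e_I$ by applying Gram–Schmidt to $u,\partial_1,\partial_2,\partial_3$. Each $e_I$ is a vector tangent to the slice plus a small multiple of $u$. Tangential derivatives are given by the data. Derivatives along $u$ are then fixed by the fluid and transport equations, which form an invertible linear system when the tilt is small.

It therefore suffices that the spatial metric, $u$ and $\varphi$ be $H^{s+1}$-close to the background, and that the second fundamental form, the normal derivative of $\varphi$, and $\varrho$ be $H^s$-close. For $w>0$ we also require $\partial_i\ln\varrho$ to be small in $H^s$.

**Theorem 1.** *Let $0\le w<1$. An accelerating critical point is stable if and only if it is a sink of the EF phase plane and $r>0$. Explicitly:*

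1. *An accelerating $P_6$ is always stable.*
2. *An accelerating $P_1$ is stable if and only if $\mu>0$ and $(1-3w)(1-\alpha\beta/2)>0$.*

*If $\mu<0$ or $r<0$ at an accelerating $P_1$, even Lyapunov stability fails. There is then an $\eta>0$ such that some data, arbitrarily small in every $H^s$, have no global development with $\sup_t\|X\|_\infty\le\eta$.*

The proof rests on two lemmas. We write $\partial$ for spatial coordinate derivatives and assume $\|X\|_{C^1}\le\eta\le\eta_0$, where $\eta_0$ is small and depends only on the background.

The evolution equations have the form $\partial_tW=\mathcal B^IE_IW+\mathcal P(W)$. The matrices $\mathcal B^I$ are constant, and $\mathcal P$ is a polynomial vanishing at $\bar W$. Since $E_I^0$ is small, we may invert $1-E_I^0\mathcal B^I$ and solve for $\partial_tW$. The Moser product and composition estimates [19] then give

$$|\partial_tX|\le C(|X|+|\partial X|),\qquad \|\partial_tW\|_{H^{s-1}}\le C_s\|X\|_{H^s}.\tag{9}$$

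### C. Dynamics along a flow line

**Lemma 1.** *There is a constant matrix $L$ such that*

$$\partial_tX=LX+F,\qquad |F|\le C(e^{-ht}+|X|)(|X|+|\partial X|).\tag{10}$$

*The eigenvalues of $L$ are those of $J$, together with $2(\epsilon-3)$, $\epsilon-3$, $-h$ and $-r$.*

*Proof.* Write $\doteq$ for equality up to terms bounded like $F$. Terms quadratic in $X$ are of this type. By (9), so is every term $E_IW$. We now normalize each equation using (5).

*Scalars.* The variables $(T/3,\Pi,D)$ satisfy (7) up to such terms. They contribute the eigenvalues of $J$ and $2(\epsilon-3)$.

*Shear and vorticity.* The trace-free part $K^\circ$ of $K$ satisfies $\partial_tK^\circ\doteq(\epsilon-3)K^\circ$.

*Vectors.* The background value of $\sigma\Pi-wT$ is $r-1$. Hence

$$\partial_t\begin{pmatrix}\Psi_I\\A_I\end{pmatrix}\doteq\begin{pmatrix}-1&p\\-\frac\alpha2(r-1)&\epsilon-r\end{pmatrix}\begin{pmatrix}\Psi_I\\A_I\end{pmatrix}.$$

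This matrix has trace $-h-r$ and determinant $r-\epsilon-\epsilon(r-1)=hr$. Its eigenvalues are $-h$ and $-r$.

*Spatial connection.* The $k\gamma$ terms in $R_{JB0I}$ cancel when $k$ is a multiple of the identity. So $\partial_t\Gamma\doteq-h\Gamma$ plus terms linear in $(\Psi,A)$.

*Frame.* Equation (6) gives

$$\partial_tE_I^0\doteq-hE_I^0+A_I+\tfrac\alpha2\Psi_I,\qquad \partial_t(E_I^i-\bar E_I^i)\doteq-h(E_I^i-\bar E_I^i).$$

Thus $L$ is block triangular with the stated spectrum. ∎

### D. Energy estimate

Equation (10) loses a derivative, so we also need a bound on high norms. It may grow in time, provided the rate does not depend on the number of derivatives.

**Lemma 2.** *There is a constant $\Lambda>0$, independent of $s$, such that for every $s\ge3$*

$$\|X(t)\|_{H^s}\le C_s\,e^{(\Lambda/2+C_s\eta)t}\,\|X(0)\|_{H^s}.\tag{11}$$

*Proof.* Write $\approx$ for equality up to a polynomial in $W$ that vanishes at $\bar W$. Set

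$$S_J=A_J+\Gamma_{CJC},\qquad c=\frac{\sigma}{1-w},\qquad Y=T+c\Pi,\qquad Z_I=A_I+c\Psi_I .$$

Every solution satisfies

$$\begin{aligned}
&\text{(a)}\quad E_0K_{JI}\approx E_IS_J-E_C\Gamma_{IJC},\\
&\text{(b)}\quad E_0\Gamma_{IJB}\approx E_JK_{BI}-E_BK_{JI},\\
&\text{(c)}\quad E_IK_{JI}\approx E_JT,\\
&\text{(d)}\quad E_0T\approx E_IA_I\approx E_IS_I,\\
&\text{(e)}\quad E_0\Pi\approx E_I\Psi_I,\qquad E_0\Psi_I\approx E_I\Pi,\\
&\text{(f)}\quad E_0Y\approx E_IZ_I,\qquad E_0Z_I\approx wE_IY.
\end{aligned}\tag{12}$$

For (a), note that $a_I=-e_If$ and (2) imply $E_IA_J\approx E_JA_I$. The symmetry of $R_{0I0J}$ then gives $E_0K_{IJ}\approx E_0K_{JI}$. We may therefore transpose the left side of the first equation in (4). This step accommodates the vorticity.

Relation (b) is $R_{0IJB}=R_{JB0I}$, and (c) is $R_{J0}=R_{CJ0C}$. The two parts of (d) follow from $R_{00}=-R_{0C0C}$ and $R_{00}+R_{II}=R_{CIIC}$. Relation (e) is contained in (4). Finally, (f) follows from (d), (e), the equation for $a_I$, and $c-\sigma=wc$.

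Define the quadratic forms

$$\begin{aligned}
Q^0&=|K|^2+\tfrac12|\Gamma|^2-T^2+2\big(Y^2+w^{-1}|Z|^2\big)+(1+2c^2)\big(\Pi^2+|\Psi|^2\big),\\
\tfrac12Q^C&=K_{JC}S_J-K_{JI}\Gamma_{IJC}-TS_C+2YZ_C+(1+2c^2)\Pi\Psi_C .
\end{aligned}$$

For dust $A=-\beta\Psi$, so $Z\equiv0$ and the terms containing $Z$ are omitted. The form $Q^0$ is positive definite, because

$$-T^2+2Y^2+2c^2\Pi^2=(T+2c\Pi)^2.$$

Suppose first that some fields satisfy (12) with no remainders. Using (a), (b) and the antisymmetry of $\Gamma$, and then (c) and (d), we find

$$\begin{aligned}
\tfrac12E_0\big(|K|^2+\tfrac12|\Gamma|^2\big)&=E_C\big(K_{JC}S_J-K_{JI}\Gamma_{IJC}\big)-S_JE_IK_{JI}\\
&=E_C\big(K_{JC}S_J-K_{JI}\Gamma_{IJC}-TS_C\big)+\tfrac12E_0T^2.
\end{aligned}$$

Relations (e) and (f) give

$$\tfrac12E_0(\Pi^2+|\Psi|^2)=E_C(\Pi\Psi_C),\qquad \tfrac12E_0(Y^2+w^{-1}|Z|^2)=E_C(YZ_C).$$

Thus $E_0Q^0=E_CQ^C$. Only the Leibniz rule was used. So for any fields satisfying (12) with remainders $\mathcal R$,

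$$\partial_t(Q^0-E_C^0Q^C)=\partial_i(E_C^iQ^C)-(\partial_tE_C^0+\partial_iE_C^i)Q^C+\mathcal N,\tag{13}$$

where $\mathcal N$ is a fixed bilinear form in the fields and $\mathcal R$.

Apply (13) to $\partial^j(W-\bar W)$ for each multi-index with $|j|\le s$. There are two kinds of remainder.

- *Derivatives of the polynomials in (12).* Their linear parts have constant coefficients. They contribute at most $C\|X\|_{H^s}$ to the square-summed $L^2$ norms, with $C$ independent of $s$. Their nonlinear parts contribute at most $C_s\eta\|X\|_{H^s}$.
- *Commutators $[\partial^j,E_I^\nu]\partial_\nu W$.* The Moser commutator estimate [19] bounds their $L^2$ norms by
$$C_s\big(\|\partial E\|_\infty\|\partial_\nu W\|_{H^{s-1}}+\|\partial E\|_{H^{s-1}}\|\partial_\nu W\|_\infty\big).$$
Since $\bar E$ is spatially constant, (9) shows that this is at most $C_s\eta\|X\|_{H^s}$.

The equations for $D-d$ and $E-\bar E$ contain no spatial derivatives. Their linear parts have bounded, spatially constant coefficients, so they obey the first kind of bound.

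Let $\mathcal E_s$ be the sum over $j$ of the integrals of $Q^0-E_C^0Q^C$, plus $\|D-d\|_{H^s}^2+\|E-\bar E\|_{H^s}^2$. For small $\eta_0$, it is equivalent to $\|X\|_{H^s}^2$ with constants independent of $s$. Also $|\partial_tE_C^0+\partial_iE_C^i|\le C\eta$. Integrating (13) over $\mathbb T^3$ gives

$$\frac{d\mathcal E_s}{dt}\le(\Lambda+C_s\eta)\,\mathcal E_s,$$

and (11) follows. ∎

### E. Proof of stability

Suppose the point is a sink and $r>0$. By Lemma 1 there is $\lambda>0$ with $\|e^{Lt}\|\le Ce^{-3\lambda t}$. Choose $s\ge4$ so large that $\theta=1/(s-2)$ satisfies

$$\theta(2\lambda+\Lambda)\le\min(h,\lambda).$$

This is possible because $\Lambda$ does not depend on $s$. Constants may now depend on $s$. Take $\eta$ small enough that $C_s\eta\le\Lambda/2$.

Let $[0,t_1)$ be the maximal interval on which the solution exists and $\|X\|_{C^1}<\eta$. Put

$$M(t)=\sup_{t'\le t}e^{2\lambda t'}\|X(t')\|_\infty.$$

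Interpolate $C^1$ between $C^0$ and $C^{s-2}$, and use $H^s\subset C^{s-2}$ and (11). This gives

$$\|X(t)\|_{C^1}\le CM^{1-\theta}\delta^\theta\,e^{-2\lambda t+\theta(2\lambda+\Lambda)t}.\tag{14}$$

The factor $e^{-ht}$ in (10) absorbs the loss in (14). Hence

$$\|F\|_\infty\le C\big(M^{1-\theta}\delta^\theta+\eta M\big)e^{-2\lambda t}.$$

Duhamel's formula at fixed $x$ now gives

$$M\le C\delta+CM^{1-\theta}\delta^\theta+C\eta M,$$

with $C$ independent of $\eta$ and $t_1$. For small $\eta$, Young's inequality yields $M\le C\delta$. Then (14) proves (8) on $[0,t_1)$. If $\delta_0$ is small, $\|X\|_{C^1}\le\eta/2$ there.

Suppose $t_1<\infty$. Lemma 2 bounds every Sobolev norm of $X$ up to $t_1$, and the equations then bound all time derivatives. So $X$ extends smoothly to $t_1$, and by integration so do $\varphi$ and $\ln\varrho$. The matrix $E_I^i$ stays invertible, since it solves the homogeneous linear equation (6). The slice $t=t_1$ is spacelike, since $E_I^0$ is small. Local existence therefore continues the solution, and transport along $u$ continues the frame and coordinates. This contradicts maximality, so $t_1=\infty$.

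### F. Proof of instability

By Section III A, only $P_1$ can violate the criterion.

*Initial data.* Keep the background metric $a_0^2\delta_{ij}$, with $2\pi$-periodic coordinates, and the background values of $\varphi$ and its normal derivative $\dot\varphi$. For small $\zeta>0$ set, in orthonormal components,

$$\varrho=\zeta,\qquad (u_i)=\zeta\,(0,\cos x^1,\sin x^1).$$

Give the second fundamental form equal constant diagonal entries $H$, zero $(23)$ entry, and $(12)$ and $(13)$ entries

$$(b_2,b_3)=2a_0(1+w)\zeta^2\sqrt{1+\zeta^2}\;(-\sin x^1,\cos x^1).$$

The momentum constraint reduces to $a_0^{-1}\partial_1b_i=-2(1+w)\varrho\sqrt{1+\zeta^2}\,u_i$, which holds. The Hamiltonian constraint is

$$3H^2=b_2^2+b_3^2+\dot\varphi^2+2V+2\zeta[1+(1+w)\zeta^2].$$

Its right side is constant, so it fixes $H>0$. These data have $X(0)=O(\zeta)$ in every $H^s$.

*The case $\mu\le0$.* We have $\partial_t\ln D=-\mu+O(|X|)$. If $\mu<0$ and $|X|\le\eta$ forever with $\eta$ small, then $D\to\infty$, a contradiction. If $\mu=0$ and (8) holds, then $D$ has a positive limit, which contradicts (8).

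*The case $r\le0$.* We use Kelvin's circulation theorem. Let $\varpi=e^fu_a\,dx^a$. By (2),

$$d\varpi(e_0,e_I)=e^f(e_If+a_I)=0.$$

So the Lie derivative of $\varpi$ along $\partial_t$ is exact, and $\oint\varpi$ is conserved on comoving loops. For our data it is nonzero on an $x^2$-circle at $x^1=0$.

Let $(E^{-1})_i^I$ be the inverse of $E_I^i$. Then $\varpi(\partial_i)=ne^f(E^{-1})_i^IE_I^0$. We have $\partial_t\ln(ne^f)=\epsilon+r-1+O(|X|)$. By (6), $|E^{-1}|$ grows at a rate of at most $h+O(|X|)$. Since $\epsilon+h=1$,

$$0<\Big|\oint\varpi\Big|\le C_\zeta\,\|E^0(t)\|_\infty\,\exp\Big(rt+C\int_0^t\|X\|_\infty\,dt'\Big).\tag{15}$$

If $r<0$ and $\|X\|_\infty\le\eta<|r|/C$ forever, the right side tends to zero. It also tends to zero if $r=0$ and (8) holds. Both cases contradict conservation, and Theorem 1 is proved. ∎

This instability is not an effect of the slicing. If $K,A,\Pi,\Psi$ stay near their background values, then (6) keeps $E_I^0$ bounded and the same contradiction follows. In a global solution, the normalized components of $\nabla u$ or $\nabla\varphi$ must therefore leave a fixed neighbourhood of the background.

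## IV. Mapping the stability analysis to the JF

The scale factors are related by $\hat a=e^{\beta\varphi}a$, so the e-fold times satisfy $d\hat N/dN=\kappa$ at a critical point. If $\kappa\ne0$, the Hubble-normalized variables of the two frames are locally diffeomorphic. The phase-plane eigenvalues are then related by

$$\lambda_{JF}=\lambda_{EF}/\kappa.\tag{16}$$

This is Nandi's relation [2]. It explains the reversal found in [1], since $\hat N$ runs backwards when $\kappa<0$. (The JF table of [1] corresponds to the opposite sign of $\beta$ in $\kappa$. Our sign is fixed by $\hat g=e^{2\beta\varphi}g$.) If $\kappa=0$, the point has no image in the JF phase plane.

For FLRW solutions the reversal only reflects the choice of clock. In the full theory, the same sign decides stability.

**Theorem 2.** *An accelerating critical point is stable in the JF if and only if it is stable in the EF. Orient each phase plane by its own increasing e-fold time. Then:*

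1. *For $0\le w<1/3$, the point is stable if and only if it is a sink in both phase planes.*
2. *For $1/3<w<1$, it is stable if and only if it is a sink in the EF plane and a source in the JF plane.*
3. *For $w=1/3$, the exponential decay (8) fails.*

*Proof.* In the JF use the frame $\hat e_a=e^{-\beta\varphi}e_a$, which is again Fermi–Walker transported. The unit of length is $\hat n=e^{\beta\varphi}n\propto\Phi^{(1-m)/2}$. Then $\hat n\hat e_a=E_a$, and $\Pi$, $\Psi$ and $D=4\pi G_*\hat n^2\hat\rho/\Phi$ are unchanged. The conformal transformation of the connection gives

$$\hat K_{IJ}=K_{IJ}+\beta\Pi\delta_{IJ},\qquad \hat A_I=A_I+\beta\Psi_I,\qquad \hat\Gamma_{IJB}=\Gamma_{IJB}+\beta(\Psi_J\delta_{IB}-\Psi_B\delta_{IJ}).$$

The JF perturbation $\hat X$ is thus a constant invertible linear image of $X$. So (8) holds for one exactly when it holds for the other. The three cases follow from Theorem 1, Eq. (16) and $r=(1-3w)\kappa$. ∎

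At a stable point $\kappa\ne0$, and the local JF expansion rate satisfies $\hat n\hat H=\hat K_{II}/3\to\kappa$. The decay therefore also holds for variables normalized by $\hat H$.

## V. Inequivalent futures of cosmological models in the EF and JF

Although the frames agree on stability, they need not agree on whether the perturbed universe lasts forever.

**Theorem 3.** *Consider any sufficiently small perturbation of a stable accelerating point.*

1. *In the EF, every causal geodesic is future complete.*
2. *In the JF, all timelike geodesics are future complete if $\kappa\ge h$, and none is otherwise. All null geodesics are future complete if $2\kappa\ge h$, and none is otherwise.*
3. *If $\kappa<h$, then $\hat R_{ab}\hat R^{ab}\to\infty$ uniformly as $t\to\infty$. Each flow line ends at a finite JF proper time $\hat t_*(x)$, and*
$$(\hat t_*-\hat t)\,\hat H\to\frac{\kappa}{h-\kappa}.$$
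*The singularity is a big rip if $\kappa>0$ and a big crunch if $\kappa<0$. In both cases the ratios of shear and vorticity to $\hat H$ tend to zero.*

*Proof.* By (8),

$$\partial_t\ln\hat n=(\beta-\tfrac\alpha2)\Pi=\kappa-h+O(e^{-\lambda t}).$$

Hence $\hat n\,e^{(h-\kappa)t}$ converges uniformly to a positive function of $x$.

Along a future-inextendible causal geodesic $t\to\infty$, because the slices are compact and coordinate speeds are bounded on finite $t$-intervals. Let $\xi^a\hat e_a$ be the tangent of a JF geodesic with affine parameter $\ell$. Then

$$\hat n\frac{dt}{d\ell}=\xi^0+E_I^0\xi^I,\qquad \hat n\frac{d\xi^0}{d\ell}=-\hat K_{IJ}\xi^I\xi^J-\hat A_I\xi^0\xi^I .$$

It follows that

$$\frac{d\ln\xi^0}{dt}=-\kappa\frac{\xi^I\xi^I}{(\xi^0)^2}+O(e^{-\lambda t}),\qquad \ell\asymp\int\frac{e^{(\kappa-h)t}}{\xi^0}\,dt .$$

For a null geodesic $\xi^0\asymp e^{-\kappa t}$, so $\ell$ diverges exactly when $2\kappa\ge h$. For a unit timelike geodesic $\xi^0\ge1$, so $\ell$ is finite when $\kappa<h$. When $\kappa\ge h>0$, $\xi^0$ is bounded above and $\ell$ diverges. This proves item 2. The same computation for $g$ replaces $\kappa$ by $1\ge h$, which proves item 1.

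If $\kappa<h$, then $\hat t_*-\hat t=\int_t^\infty\hat n\,dt'\sim\hat n/(h-\kappa)$, while $\hat K_{IJ}\to\kappa\delta_{IJ}$. This gives the claims about $\hat H$, shear and vorticity. By the JF version of (3), $\hat n^2\hat R_{ab}$ is a polynomial in $\hat W$ and $E_a\hat W$. By (8) and (9) it converges uniformly to its background value, which is diagonal with $00$ component $-3\kappa h\ne0$. Hence $\hat R_{ab}\hat R^{ab}\asymp\hat n^{-4}\to\infty$. ∎

In Brans–Dicke parameters, the quantities at $P_1$ are

$$\epsilon=\frac{(2-m)^2}{2\omega_{BD}+3},\qquad \kappa=1-\frac{2-m}{2\omega_{BD}+3},$$

$$\kappa-h=\frac{(m-1)(m-2)}{2\omega_{BD}+3},\qquad \mu=3(1+w)+\frac{(2-m)(2m-3-3w)}{2\omega_{BD}+3}.$$

Four examples show the possible outcomes.

**A. Stable big rip.** Let $1<m<2$, $\omega_{BD}\ge-1$ and $0\le w<1/3$. Then $\epsilon<1$, $\mu>2$ and $0<\kappa<h$. An open set of inhomogeneous data is therefore complete in the EF and ends in a big rip in the JF. This covers arbitrarily large $\omega_{BD}$. It also covers gravity with Lagrangian $R^q$, $q>2$, on the branch $R>0$, for which $\omega_{BD}=0$ and $m=q/(q-1)$.

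**B. An unstable EF attractor.** Take dust with $\omega_{BD}=-4/3$ and $m=3/2$. Then $\epsilon=3/4$, and $J$ has eigenvalues $-9/4$ and $-3$. But $r=\kappa=-1/2$, so this accelerating attractor of the EF phase plane is nonlinearly unstable in both frames. The same holds for every contracting JF image of power-law inflation once a fluid with $w<1/3$ is admitted.

**C. Stable big crunch.** Keep these parameters and take $w=2/3$. Now $\mu=2$ and $r=1/2$. The solution is stable, and its perturbations collapse isotropically in the JF. The coupling has removed the instability that occurs for $w>1/3$ at $\beta=0$.

**D. Stable scaling acceleration.** Take dust with $\omega_{BD}=-11/8$ and $m=5/2$, so that $\beta=2$ and $\alpha=-2$. Then $P_6$ has $\epsilon=3/4$ and matter fraction $2d/3=1/8$. It is stable, and its perturbations are complete in both frames, although the dust never becomes negligible. Linear density perturbations can grow inside the horizon in such models [20]. This is compatible with (8), which measures the data in a much higher norm than the solution.

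## VI. Conclusion

For the accelerating critical points of Brans–Dicke theory with a power-law potential, the question raised in [1] has a three-part answer.

- Attraction in the EF phase plane does not guarantee nonlinear stability in either frame. The one missing condition is $(1-3w)\kappa>0$, and for dust this is attraction in the JF phase plane.
- Nonlinear stability in the EF does guarantee nonlinear stability in the JF, and conversely.
- It does not guarantee a nonsingular future in the JF. That requires $\kappa\ge h$.

The theorems concern small perturbations on $\mathbb T^3$ in a high Sobolev norm. They do not cover decelerating points or describe the end state of the instability. In the marginal cases $r=0$ and $\mu=0$ they exclude exponential decay but leave Lyapunov stability undecided.
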